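\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}

\begin{document}

\title[Rigidity via the isoperimetric inequality]{Rigidity of asymptotically
hyperbolic manifolds via the isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Qing and Shi that a complete
manifold with $Ric\ge -ng$, which has an essential set, is simply connected at
infinity, and has curvature tending to $-1$ at a rate greater than $2$, is
hyperbolic space (with an integrability assumption in dimension four). A flat
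connection at infinity maps the end into hyperbolic space, and the hyperbolic
isoperimetric inequality then forces equality in the Bishop--Gromov theorem. No
conformal compactification is needed. Separately, we prove their $W^{2,p}$ and
$C^{2,\sigma}$ regularity theorems without the Ricci flow.
\end{abstract}

\maketitle

\section{Introduction}

A manifold that resembles hyperbolic space at infinity and satisfies a sharp
lower curvature bound is often hyperbolic space itself. The first theorems of
this kind \cite{Mi,AD,Q} take good coordinates at infinity as a hypothesis. Shi
and Tian \cite{ST} proposed to assume only that the curvature of the complete
manifold $(X^{n+1},g)$ decays:
\begin{equation}\label{decay}
\|Rm-\mathbf K\|\le Ce^{-a\rho}.
\end{equation}
Here $\mathbf K$ is the curvature tensor of constant curvature $-1$ and $\rho$
is the distance to a fixed point or compact set. They worked on manifolds with a
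pole. Hu, Qing and Shi \cite{HQS} replaced the pole by the following notion, due
to Bahuaud and Marsh \cite{BM}.

\begin{defi}
A compact domain $\mathbf E\subset X$ with smooth boundary $\B$ is an
\emph{essential set} if the outward normal exponential map identifies
$[0,\infty)\times\B$ with $X\setminus\operatorname{int}\mathbf E$, the first
coordinate being $\rho=d(\cdot,\mathbf E)$, and the level sets
$\Sigma_r=\{\rho=r\}$ are convex.
\end{defi}

Convexity passes from $\B$ to all the $\Sigma_r$ when the curvature is negative
outside $\mathbf E$. That condition is part of the definition in \cite{BM}. It
is not listed in \cite[Definition 1.1]{HQS}, but it is assumed in
\cite[Lemma 2.1]{HQS}, on which the estimates of that paper rest; without some
such condition an end could be a cusp. The manifold is \emph{simply connected at
infinity} when $\B$ is connected and simply connected (for several ends see
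Remark \ref{ends}). Our purpose is to give a simple proof of the main rigidity
theorem of \cite{HQS}.

\begin{theo}[{\cite[Theorem 1.6]{HQS}}]\label{rigidity}
Let $(X^{n+1},g)$, $n\ge3$, be complete with $Ric\ge-ng$. Assume that $X$ has an
essential set, is simply connected at infinity, and satisfies \eqref{decay} with
$a>2$. If $n=3$, assume also that $\int_X\|Rm-\mathbf K\|\,d\mu_g<\infty$. Then
$(X,g)$ is isometric to $\HH^{n+1}$.
\end{theo}

The proof in \cite{HQS} builds a $W^{2,p}$ conformal compactification by means
of the Ricci flow and harmonic coordinates, and identifies its boundary with the
round sphere by a low regularity version of Weyl's theorem from \cite{ST}. It
then follows Dutta and Javaheri \cite{DJ}, who bound the area of large distance
spheres from below by the Yamabe constant of the boundary. Li, Qing and Shi
\cite{LQS} later found gaps in \cite{DJ}, concerning the cut locus and the
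curvature of these spheres, and filled them for $C^3$ compactifications. Short
proofs for Einstein metrics were given in \cite{CLW,WW}. The simplest form of
the volume argument that we know is the recent one of Mazurowski, Wang, Yao and
Zhou \cite{MWYZ}, for Einstein four-manifolds. It uses balls in place of spheres
and passes the distributional Laplacian comparison to the boundary. These later
proofs all start from a regular compactification, and all go through a Yamabe
or Sobolev inequality at infinity.

We construct no compactification, and we never differentiate the distance from a
point. Instead we map the end of $X$ into $\HH^{n+1}$ by solving linear ordinary
differential equations, and apply the following theorem. Its hypothesis at
infinity involves no derivatives of the metric, and its proof takes half a page.

\begin{theo}\label{C0}
Let $(X^{n+1},g)$, $n\ge3$, be complete with $Ric\ge-ng$, and fix $p_0\in X$ and
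$o\in\HH^{n+1}$. Suppose that $\Phi$ is a $C^1$ diffeomorphism from the
complement of a compact set in $X$ onto the complement of a closed ball about
$o$, and that, as $x\to\infty$,
$$
d(o,\Phi(x))=d(p_0,x)+O(1),\qquad
|\Phi^*g_{\HH}-g|_g=o\big(e^{-2d(p_0,x)}\big).
$$
Then $(X,g)$ is isometric to $\HH^{n+1}$.
\end{theo}

Several ingredients are borrowed. Concluding from equality in the volume
comparison, and the use of the integral hypothesis when $n=3$, go back to
\cite{ST}. The connection in \S2 is the classical Cartan connection modelled on
hyperbolic space (see \cite{Mi,MM}). Lemma \ref{weak} is a form of the fact that
the Cotton tensor is a divergence of the Weyl tensor, and Lemma \ref{flat}
contains the Frobenius theorem for continuous coefficients \cite{HW}. We have
not found the isoperimetric proof of Theorem \ref{C0} in the literature.

Although Theorem \ref{rigidity} no longer depends on them, the regularity
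theorems \cite[Theorems 1.5 and 1.2]{HQS} also have a short proof. Let
$\bar X=X\cup\B$ be obtained by adding $\rho=\infty$, and let
$\bar g=\sinh^{-2}\!\rho\cdot g$ near infinity.

\begin{theo}\label{regularity}
Let $(X^{n+1},g)$ be complete, have an essential set, and satisfy \eqref{decay}
with $a>0$.
\begin{enumerate}
\item If $a>2-\frac1{n+1}$, then $\bar X$ has a differentiable structure, smooth
in the interior and $W^{3,p}$ up to the boundary, in which $\bar g$ is
$W^{2,p}$, for all $p>n+1$ with $(2-a)p<1$. In particular $\bar g$ is
$C^{1,\sigma}$ for some $\sigma\in(0,1)$, and for all of them if $a\ge2$.
\item If $\|\nabla Rm\|\le Ce^{-b\rho}$ with $b>2$, then $\bar X$ has a
$C^{3,\sigma}$ structure, smooth in the interior, in which $\bar g$ is
$C^{2,\sigma}$, for some $\sigma\in(0,1)$.
\end{enumerate}
\end{theo}

Here we keep from \cite{HQS} the doubling and the limit of harmonic charts, but
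a reparametrization of one variable replaces the Ricci flow. We do not treat
slower decay, for which see \cite{BG,HQS,Gi}.

The paper is arranged as follows. In \S2 we state the classical results that we
use and derive the estimates along normal geodesics. In \S3 we construct $\Phi$,
and in \S4 we prove Theorems \ref{C0} and \ref{rigidity}. Theorem
\ref{regularity} is proved in \S5, which is not used elsewhere.

\section{Basic estimates}

Let $v(t)=|S^n|\int_0^t\sinh^ns\,ds$ be the volume of a ball of radius $t$ in
$\HH^{n+1}$. We quote three standard theorems.

\begin{enumerate}
\item[(A)] \emph{Bishop--Gromov.} If $X^{n+1}$ is complete and $Ric\ge-ng$, then
$\operatorname{Vol}B(p_0,t)/v(t)$ is nonincreasing and tends to $1$ as $t\to0$.
If it is identically $1$, then $X$ is isometric to $\HH^{n+1}$.

\item[(B)] \emph{The isoperimetric inequality} \cite{Sc,BZ}. If a bounded Borel
set in $\HH^{n+1}$ has volume $v(R)>0$, then its open $1$-neighborhood has
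volume at least $v(R+1)$.

\item[(C)] \emph{Harmonic charts} \cite[Theorem 5.4]{Pe}. Given $p>m\ge2$ and
$\Lambda,\kappa>0$, there are $\delta,C>0$ with the following property. Suppose
that a closed Riemannian $m$-manifold has $\|Rm\|_{L^p}\le\Lambda$, and that its
balls of radius $s\le1$ have volume at least $\kappa s^m$. Then each point is
the center of a harmonic chart onto the Euclidean ball of radius $\delta$, in
which $C^{-1}I\le(g_{ij})\le CI$ and $\|g_{ij}\|_{W^{2,p}}\le C$. In particular
the Christoffel symbols are uniformly bounded.
\end{enumerate}
For Theorem \ref{rigidity} we need (C) only under a pointwise curvature bound,
and only to bound the Christoffel symbols.

Suppose now that $X$ has an essential set and satisfies \eqref{decay}. Let
$N=\p_\rho$, let $S=\nabla N$ be the shape operator of the level sets, and put
$$
\E(Y,Z)u=R(Y,Z)u+g(Z,u)Y-g(Y,u)Z,
$$
so that $|\E|\le Ce^{-a\rho}$. The first estimate is well known
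\cite{ST,BG,HQS}.

\begin{lemm}\label{riccati}
If $a\ne2$, then $|S-I|\le Ce^{-\min(a,2)\rho}$. The metrics
$h_r=e^{-2r}g|_{\Sigma_r}$ on $\B$ converge uniformly to a continuous metric,
and if $a>2$ their curvature is uniformly bounded.
\end{lemm}

\begin{proof}
Along a normal geodesic, $Q=S-I$ satisfies the Riccati equation
\begin{equation}\label{ric}
Q'+(S+I)Q=-\E(\cdot,N)N .
\end{equation}
Hence $|Q|'\le-\lambda|Q|+Ce^{-a\rho}$ almost everywhere, where $\lambda$ is the
least eigenvalue of $S+I$. Convexity gives $\lambda\ge1$, so $|Q|$ decays
exponentially and $\int|Q|\,d\rho\le C$. Using $\lambda\ge2-|Q|$ in the same
inequality gives the stated rate. The other assertions follow from
$\p_rh_r=2h_r(Q\,\cdot,\cdot)$ and from the Gauss equation.
\end{proof}

From here to the end of \S3 we assume $a>2$. On the bundle $W=\RR P\oplus TX$,
where $P$ is a formal section, take the Lorentzian metric with
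$\langle P,P\rangle=-1$, $P\perp TX$, and $\langle\,,\rangle=g$ on $TX$. Define
a metric connection by
$$
D_YP=Y,\qquad D_YZ=\nabla_YZ+g(Y,Z)P .
$$
For the hyperboloid in Minkowski space $\RR^{1,n+1}$, $P$ is the position vector
and $D$ is ordinary differentiation. In general, the definition gives
\begin{equation}\label{curvD}
R^D(Y,Z)P=0,\qquad R^D(Y,Z)u=\E(Y,Z)u\quad(u\in TX).
\end{equation}

Over a small coordinate ball $U\subset\B$ choose an orthonormal frame
$e_1,\dots,e_n$. Extend it by parallel transport along the normal geodesics, and
put $e_0=N$. Latin indices will run from $1$ to $n$ and Greek indices from $0$
to $n$. The null sections
$$
k=e^{-\rho}(P+N),\qquad l=e^{\rho}(P-N)
$$
satisfy $\langle k,l\rangle=-2$, and the frame $(k,l,e_1,\dots,e_n)$ of $W$ is
$D$-parallel along the normal geodesics.

We regard forms on $\Sigma_r$ as forms on $U$ that depend on $r$, and measure
them with the uniformly equivalent metrics $h_r$. Let
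$$
\theta^i=e^{-r}g(\cdot,e_i),\qquad \omega_{\mu\nu}=g(\nabla e_\nu,e_\mu),\qquad
\Omega_{\mu\nu}=g(\E(\cdot,\cdot)e_\nu,e_\mu).
$$
Then $(\theta^i)$ is an orthonormal coframe for $h_r$ with connection forms
$\omega_{ij}$, and
\begin{equation}\label{sizes}
\omega_{i0}=e^r\big(\theta^i+O(e^{-2r})\big),\qquad
\Omega_{\mu\nu}=O(e^{(2-a)r}).
\end{equation}
Let $A_r$ be the connection matrix of $D|_{\Sigma_r}$ in the frame $(k,l,e_i)$.
Since $\langle Dk,l\rangle=0$, its entries are constant multiples of
$\omega_{ij}$ and of
$$
\alpha^i=\langle Dk,e_i\rangle=\theta^i+e^{-r}\omega_{i0},\qquad
\beta^i=\langle Dl,e_i\rangle=e^{2r}\theta^i-e^{r}\omega_{i0}.
$$

\begin{lemm}\label{limit}
As $r\to\infty$, $A_r$ converges uniformly to a continuous matrix of one-forms
$A_\infty$, and
\begin{equation}\label{theta}
\theta^i=\tfrac12\big(\alpha^i_\infty+e^{-2r}\beta^i_\infty\big)+O(e^{-ar}).
\end{equation}
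\end{lemm}

\begin{proof}
Let $Y$ be a coordinate vector field on $U$, so that $[N,Y]=0$ and
$|Y|_g\le Ce^r$. Because the frame is parallel along $N$, $\p_rA_r(Y)$ is the
matrix of $R^D(N,Y)$. By \eqref{curvD},
\begin{align*}
\p_r\alpha^i(Y)&=e^{-r}g(\E(N,Y)N,e_i)=O(e^{-ar}),\\
\p_r\omega_{ij}(Y)&=g(\E(N,Y)e_j,e_i)=O(e^{(1-a)r}),\\
\p_r\beta^i(Y)&=-e^{r}g(\E(N,Y)N,e_i)=O(e^{(2-a)r}).
\end{align*}
Integrate from $r$ to $\infty$, and use
$\theta^i=\frac12(\alpha^i+e^{-2r}\beta^i)$.
\end{proof}

Two of our frames differ by a rotation that is independent of $r$. The matrices
$A_\infty$ therefore define a continuous metric connection $D^\infty$ on
$W|_{\B}$.

\section{Hyperbolic coordinates at infinity}

In this section $X$ satisfies the hypotheses of Theorem \ref{rigidity}, although
the Ricci bound is not used. We first show that the curvature
$F_r=dA_r+A_r\wedge A_r$ tends weakly to zero.

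\begin{lemm}\label{weak}
There are numbers $\epsilon_r$, tending to zero along some sequence
$r\to\infty$, such that
$$
\Big|\int_UF_r\wedge\phi\Big|\le
\epsilon_r\sup\big(|\phi|+|\nabla^{h_r}\phi|\big)
$$
for all smooth $(n-2)$-forms $\phi$ with compact support in $U$.
\end{lemm}

\begin{proof}
By \eqref{curvD}, the entries of $F_r$ are constant multiples of $\Omega_{ij}$,
$e^{-r}\Omega_{i0}$ and $\chi_i=e^r\Omega_{i0}$. The first two tend to zero
uniformly, so only the forms $\chi_i$ matter.

If $n=3$, then $|\chi_i|\le Ce^{3r}|\E|$, and the volume element of $\Sigma_r$
is $e^{3r}$ times that of $h_r$. Thus
$\|\chi_i\|_{L^1(U)}\le C\int_{\Sigma_r}|\E|$, which tends to zero along a
sequence because $|\E|$ is integrable on $X$.

Let $n\ge4$. As $\mathbf K$ is parallel, $\E$ satisfies the second Bianchi
identity
$$
d\Omega_{ij}+\sum_\mu
(\omega_{i\mu}\wedge\Omega_{\mu j}-\Omega_{i\mu}\wedge\omega_{\mu j})=0 .
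$$
Separate the term $\mu=0$. By \eqref{sizes} and the boundedness of the
$\omega_{ij}$,
\begin{equation}\label{bianchi}
\theta^i\wedge\chi_j-\theta^j\wedge\chi_i=d\Omega_{ij}+O(e^{(2-a)r}).
\end{equation}

The left side is an injective linear function of $(\chi_1,\dots,\chi_n)$.
Indeed, suppose that it vanishes for all $i,j$. Then the three-form
$\theta^j\wedge\chi_j$ (no sum) has zero product with every $\theta^i$, and so
vanishes since $n>3$. Write $\chi_j=\theta^j\wedge\gamma_j$, so that
$\theta^i\wedge\theta^j\wedge(\gamma_i+\gamma_j)=0$. For fixed $m$, the
$\theta^m$-components of the $\gamma_i$ with $i\ne m$ are at least three
numbers, any two of which have sum zero. They all vanish, and hence so does
every $\chi_j$.

This linear map has constant coefficients in the coframe $(\theta^i)$. Taking a
left inverse, we may write, for each $m$,
$$
\chi_m\wedge\phi=\sum_{i,j}
(\theta^i\wedge\chi_j-\theta^j\wedge\chi_i)\wedge\psi_{ij},
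$$
where the components of the $(n-3)$-forms $\psi_{ij}$ are constant linear
combinations of those of $\phi$. The connection forms of the coframe are
bounded, so $|\psi_{ij}|+|d\psi_{ij}|\le C(|\phi|+|\nabla^{h_r}\phi|)$. Insert
\eqref{bianchi} and integrate by parts. Since $\Omega_{ij}=O(e^{(2-a)r})$, we
may take $\epsilon_r=Ce^{(2-a)r}$.
\end{proof}

\begin{lemm}\label{flat}
The bundle $W|_{\B}$ has an orthonormal $D^\infty$-parallel frame of class
$C^1$.
\end{lemm}

\begin{proof}
Since $\B$ is simply connected, it suffices to find a parallel frame near each
$x\in U$. We have no bound for $\nabla^{h_r}\phi$ when $\phi$ is a fixed form on
$U$, so we first change coordinates. By Lemma \ref{riccati} and (C), there are
charts $y_r$ centered at $x$, defined on a fixed neighborhood of $x$, which are
uniformly bi-Lipschitz and have uniformly bounded $h_r$-Hessians. The components
of $dy_r$ in the coframe $(\theta^i)$ then have bounded derivatives, and the
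coframe converges uniformly. Hence, along a subsequence of the sequence in Lemma
\ref{weak}, $y_r$ converges in $C^1$ to a $C^1$ chart $y$.

Let $\phi$ be a smooth $(n-2)$-form supported in a small ball about
$0\in\RR^n$. The forms $y_r^*\phi$ and their $h_r$-covariant derivatives are
bounded, so
\begin{align*}
0=\lim\int F_r\wedge y_r^*\phi
&=\lim\int \big(A_r\wedge y_r^*d\phi+A_r\wedge A_r\wedge y_r^*\phi\big)\\
&=\int \big(A_\infty\wedge y^*d\phi+A_\infty\wedge A_\infty\wedge y^*\phi\big).
\end{align*}
Thus the continuous matrix $A=y_*A_\infty$ satisfies $dA+A\wedge A=0$ in the
sense of distributions on that ball.

The mollifications $A^\epsilon$ converge to $A$ locally uniformly. Their
curvatures are $A^\epsilon\wedge A^\epsilon-(A\wedge A)^\epsilon$, and these
tend to zero locally uniformly. So the holonomy of $A^\epsilon$ around any
piecewise smooth loop in the ball tends to the identity, while it also tends to
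the holonomy of $A$. Parallel transport for $A$ is therefore independent of the
path. Transport an orthonormal frame from the center. The resulting sections $w$
are continuous and satisfy $\p_iw=-A(\p_i)w$, so they are $C^1$.
\end{proof}

\begin{prop}\label{chart}
There is a map $\Phi$ as in Theorem \ref{C0}, and it satisfies
$|\Phi^*g_\HH-g|_g\le Ce^{-a\rho}$.
\end{prop}

\begin{proof}
Extend the frame of Lemma \ref{flat} by $D$-parallel transport along the normal
geodesics. Taking components in this frame gives a $C^1$ map
$\Psi:W\to\RR^{1,n+1}$ over the end, which is a linear isometry on each fiber.
The vectors $\Psi k$, $\Psi l$, $\Psi e_i$ are independent of $\rho$, and
$$
d(\Psi k)=\sum\alpha^i_\infty\,\Psi e_i,\qquad
d(\Psi l)=\sum\beta^i_\infty\,\Psi e_i .
$$
Define
$$
\Phi=\Psi P=\tfrac12\big(e^\rho\,\Psi k+e^{-\rho}\,\Psi l\big).
$$
Since $\langle\Phi,\Phi\rangle=-1$, the map $\Phi$ takes values in one sheet
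$\HH^{n+1}$ of the hyperboloid. By \eqref{theta},
$$
d\Phi=d\rho\,\Psi N+\sum e^\rho\big(\theta^i+O(e^{-a\rho})\big)\Psi e_i .
$$
As $g=d\rho^2+\sum(e^\rho\theta^i)^2$, this proves the estimate. In particular
$\Phi$ is a local diffeomorphism where $\rho$ is large.

Let $o$ be the vertex of the sheet, so that $\cosh d(o,\Phi)$ is the absolute
value of the time component of $\Phi$. The null vector $\Psi k$ vanishes nowhere
on the compact manifold $\B$, so its time component is bounded away from zero.
Hence $d(o,\Phi)=\rho+O(1)$. It follows that, over the exterior of a large
closed ball about $o$, the map $\Phi$ is a proper local diffeomorphism, that is,
a covering. This exterior is simply connected, so each component of its preimage
is mapped diffeomorphically onto it, and in particular is unbounded. The
preimage contains the connected set $\{\rho>r\}$ for large $r$, so it has just
one component.
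\end{proof}

\section{Rigidity theorems}

For large $s$, the ratio $v(s+1)/v(s)$ decreases to $e^n$ with an excess of
order $e^{-2s}$. We shall see that (A) and (B) bound one quantity by this ratio
from opposite sides, with errors smaller than the excess.

\begin{proof}[Proof of Theorem \ref{C0}]
Let $V(t)=\operatorname{Vol}B(p_0,t)$. For large $t$, let $M_t\subset\HH^{n+1}$
be the union of the closed ball omitted by $\Phi$ and the image of the part of
$B(p_0,t)$ on which $\Phi$ is defined. Then
$$
B(o,t-C)\subset M_t\subset B(o,t+C).
$$
If we define $R=R(t)$ by $|M_t|=v(R)$, it follows that $R=t+O(1)$. Comparing the
two volume elements and using $n\ge3$, we get
\begin{equation}\label{vol}
|M_t|-V(t)=O(1)+\int_0^{t+C}o(e^{-2s})\sinh^ns\,ds=o(e^{(n-2)t}).
\end{equation}

A segment of length less than $1$ from $M_t$ to a point outside $M_t$ avoids
$B(o,t-C-1)$. Its preimage in $X$ therefore has length less than $1+\eta$, where
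$\eta=\eta(t)=o(e^{-2t})$ is positive. So $M_{t+1+\eta}$ contains the
$1$-neighborhood of $M_t$. By (B), \eqref{vol} and (A), in this order,
\begin{equation}\label{key}
\begin{split}
\frac{v(R+1)}{v(R)}\le\frac{|M_{t+1+\eta}|}{|M_t|}
&=\frac{V(t+1+\eta)}{V(t)}+o(e^{-2t})\\
&\le\frac{v(t+1+\eta)}{v(t)}+o(e^{-2t})=\frac{v(t+1)}{v(t)}+o(e^{-2t}).
\end{split}
\end{equation}

Integrating $\sinh^ns=2^{-n}e^{ns}\big(1-ne^{-2s}+O(e^{-4s})\big)$ gives
$$
v(s)=\frac{|S^n|}{2^nn}\,e^{ns}\Big(1-\frac{n^2}{n-2}e^{-2s}+o(e^{-2s})\Big),
$$
and hence
$$
\frac{v(s+1)}{v(s)}=e^n\big(1+ce^{-2s}+o(e^{-2s})\big),\qquad
c=\frac{n^2(1-e^{-2})}{n-2}>0 .
$$
Thus \eqref{key} says that $e^{-2R}\le e^{-2t}(1+o(1))$, that is,
$R\ge t-o(1)$. By \eqref{vol}, $V(t)/v(t)\ge1-o(1)$ as $t\to\infty$. By (A) this
quotient is identically $1$, and $X$ is isometric to $\HH^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
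Since $a>2$, Proposition \ref{chart} supplies the hypothesis of Theorem
\ref{C0}.
\end{proof}

\begin{rema}\label{ends}
The proof also applies if $\B$ is allowed to have several components, each
simply connected. Each end then gives a set $M^j_t$, and \eqref{vol} holds for
$\sum_j|M^j_t|$. For each $t$, use in \eqref{key} the end with the smallest
ratio $|M^j_{t+1+\eta}|/|M^j_t|$, which is at most the ratio of the sums.
\end{rema}

\section{Regularity without the Ricci flow}

Put $\varphi=\sinh\rho$ and $\tau=\log\coth(\rho/2)$. Near infinity $\tau$ is
comparable to $e^{-\rho}$, and $\bar g=d\tau^2+\bar g_\tau$. The shape operator
of the slices with respect to $\bar g$ is
$\bar S=\sinh\rho\,S-\cosh\rho\,I$. The tensor $\Pi=\nabla^2\varphi-\varphi g$
annihilates $N$ and equals $\cosh\rho\,S-\sinh\rho\,I$ on the slices. For
$g$-orthonormal vectors $u,u'$, the conformal change formula for sectional
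curvature reads
\begin{equation}\label{conf}
\sec_{\bar g}(u,u')=\varphi^2\big(\sec_g(u,u')+1\big)
+\varphi\big(\Pi(u,u)+\Pi(u',u')\big)-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{regularity} (1)]
Fix $p$. Decreasing $a$ if necessary, we may assume that $a<2$ and $(2-a)p<1$.
By Lemma \ref{riccati} and \eqref{conf},
$$
|\bar S|\le C\tau^{a-1},\qquad |Rm(\bar g)|\le C\tau^{a-2}.
$$
Extend $\bar g$ smoothly over the compact part of $X$ and double $\bar X$ along
$\B$. The double carries a continuous metric $G$, equal to $ds^2+\bar g_{|s|}$
near $\B$. Choose a smooth positive function $f(s)\ge|s|$ that equals $|s|$ for
$|s|\ge1$, and put
$$
f_\epsilon(s)=\epsilon f(s/\epsilon),\qquad
G_\epsilon=ds^2+\bar g_{f_\epsilon(s)} .
$$
The metrics $G_\epsilon$ are smooth, agree with $G$ for $|s|\ge\epsilon$, and
converge to $G$ uniformly. Also $|f'_\epsilon|\le C$ and
$|f''_\epsilon|\le C/f_\epsilon$. The slice of $G_\epsilon$ at $s$ has the
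metric of the slice of $\bar g$ at $\tau=f_\epsilon(s)$, and its shape operator
is $\pm f_\epsilon'\bar S$. The Gauss, Codazzi and Riccati equations give
$$
|Rm(G_\epsilon)|\le C\big(|Rm(\bar g)|+|\bar S|^2+|f_\epsilon''||\bar S|\big)
\le Cf_\epsilon^{a-2}\le C|s|^{a-2}.
$$
This is bounded in $L^p$, so (C) applies uniformly in $\epsilon$.

Fix $q\in\B$. A subsequence of the harmonic charts $y_\epsilon$ centered at $q$
converges uniformly to a bi-Lipschitz chart $y$. The coefficients of
$G_\epsilon$ in these charts converge, in $C^1$ and weakly in $W^{2,p}$, to a
metric $\hat g$ for which the coordinates are harmonic. Away from $\B$ the
$y_\epsilon$ are eventually $G$-harmonic, so they converge smoothly there and
$y^*\hat g=G$. As $\B$ has measure zero, $y$ is weakly $G$-harmonic. Moreover
every weakly $G$-harmonic Lipschitz function solves
$\hat g^{\mu\nu}\p_\mu\p_\nu u=0$ in the chart $y$, and is $W^{3,p}$ by interior
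elliptic regularity. Hence these charts are $W^{3,p}$-compatible, they define
the same structure for all admissible $p$, and the reflection $\iota$ of the
double is $W^{3,p}$.

Finally, let $L$ be the differential of $\iota$ at $q$ in the chart $y$. Near
$q$, $\frac12(y+L\,y\circ\iota)$ is a harmonic chart in which $\iota$ is the
linear involution $L$. The fixed set $\B$ is a hypersurface, so after a linear
change $\bar X$ is given by $y^0\ge0$. These are the required boundary charts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity} (2)]
We may assume $b<3$. Integrating $\nabla\E=\nabla Rm$ along the normal geodesics
gives \eqref{decay} with $a=b$, so part (1) and \S2 apply. Fix $0<\sigma<b-2$.
Let $w$ denote any component of $e^{2\rho}\E$ in the frame $(e_\mu)$. Since
$|\nabla e_\mu|_g\le C$,
$$
|w|\le C\tau^{b-2},\qquad |dw|_{\bar g}\le C\tau^{b-3}.
$$
Hence $w$ is $C^\sigma$ up to $\B$ and vanishes there, and its $C^\sigma$
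seminorm on the slice at $\tau$ is at most $C\tau^{b-2-\sigma}$. By \eqref{ric},
the bounded matrix $T=e^{2\rho}(S-I)$ satisfies
$$
\p_\rho T=-e^{-2\rho}T^2-e^{2\rho}\E(\cdot,N)N .
$$
Gronwall's inequality bounds the $C^\sigma$ seminorms of $T$ on the slices, and
$|\p_\tau T|\le C\tau^{b-3}$. So $T$, and with it $\varphi\Pi$, is $C^\sigma$ up
to $\B$.

By \eqref{conf}, the components of $Ric(\bar g)$ in the frame $(\varphi e_\mu)$
are $C^\sigma$ up to $\B$, and the mixed components $(0,i)$ vanish on $\B$. The
connection forms of this frame are given by $\omega_{ij}$ and $\bar S$ and are
bounded, so the frame is Lipschitz in the chart $y$. Its first vector is
$-\bar\nabla\tau$, which is normal to $\B$. The Ricci tensor of $G$ is therefore
continuous across $\B$, and so is $C^\sigma$. In harmonic coordinates,
$\hat g^{\kappa\lambda}\p_\kappa\p_\lambda\hat g_{\mu\nu}+2R_{\mu\nu}$ equals
almost everywhere an expression in $\hat g$ and $\p\hat g$, which is $C^\sigma$
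by part (1). Schauder theory now shows that $\hat g$ is $C^{2,\sigma}$ and that
the harmonic transition functions are $C^{3,\sigma}$.
\end{proof}

\end{document}
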